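\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\nEB}{n_{\mathrm{EB}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\nuc}[1]{\lVert #1\rVert_*}
\newcommand{\ph}{p_{\mathrm h}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bc}{\mathbf c}

\begin{document}

\begin{center}
{\LARGE\bfseries Optimal pulsed control of entanglement breaking:\\[3pt]
the exact valve region, deep thermal valleys,\\[3pt]
and a parity law for opening and closing\par}
\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

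\begin{quote}\small
\textbf{Abstract.}
In a thermal qubit collision loop, heating some of the ancillas can turn an
entanglement-breaking composite into one that preserves entanglement. Such a valve has a
closed margin $m$ and an open signal $\nu$. Kopel certified $m=1.30\times10^{-3}$ and
$\nu=3.43\times10^{-3}$ with $53$ heated rounds out of $88$. We find the optimum over all
circuits, read-out rounds and heating schedules. Every valve obeys
$108\nu^2\le(1-4m)^3$, and every point of this boundary is a limit of valves. The supremum
of the signal is therefore $1/\sqrt{108}\approx0.096$ and that of $\min(m,\nu)$ is $1/16$,
which are $28$ and $48$ times the certified values. Heating of order $\sqrt n$ of the $n$
rounds is necessary and sufficient. An explicit valve of two rounds already exceeds both
certified numbers, and it tolerates $38$ times more noise per round. With a $Z$ gate added
to the round, a valley of floor $5$ has contrast $3.376\times10^{-3}$, above the record of a
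search of $33$ million circuits. It gives a valve with signal $1.1\times10^{-2}$ that still
switches at one per cent noise per round. We also construct valleys whose depth tends to
$6.5$ per cent of the floor and, with the $Z$ gate, to the whole floor. The latter reach
contrast above $0.054$ at an earlier read-out. Finally, an exact parity in the polarisation
shows why opening can start linearly in the pulse length while closing starts
quadratically.
\end{quote}

\section{Introduction}\label{sec:intro}

An entanglement-breaking channel leaves its output unentangled with every reference
system~\cite{HSR}. The index $\nEB$ of a channel counts the repetitions needed to reach
that condition~\cite{DG,LG}. The count depends on what happens between the repetitions.
Intermediate unitaries can raise it~\cite{DG,Cuevas}, and a driving Hamiltonian changes the
corresponding time for Markovian noise~\cite{Gatto}.

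Kopel has studied the index of a three-qubit collision loop whose ancillas have thermal
polarisation $p$~\cite{K1,K2,K3,K4}. Some of its circuits have thermal valleys, in which a
colder bath breaks entanglement sooner than an infinitely hot one~\cite{K2}.
Reference~\cite{K4}, the closest work to ours, uses a valley as a valve. Its circuit QR1 is
entanglement breaking after $88$ rounds at $p=0.4016$, with margin $1.30\times10^{-3}$.
Heating eight central rounds gives negativity $1.43\times10^{-4}$, and heating $53$ gives
$3.43\times10^{-3}$. The same paper searches $33$ million circuits for a valley of contrast
$0.05$ and finds at most $3.0646\times10^{-3}$. To our knowledge these are the best values
reported for thermal ancillas. That work leaves open the optimal schedule, any proven bound
on contrast, and the reason for the different responses in opening and closing.

We obtain four groups of results.
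\begin{enumerate}
\item \emph{The region.} Margin and signal obey $108\nu^2\le(1-4m)^3$, and this trade-off is
sharp. The number of heated rounds needed grows as $\sqrt n$. With an exactly constant hold,
margin and signal can both approach $1/18$ (Sec.~\ref{sec:region}).
\item \emph{The short valves.} Two explicit circuits, read after two and after four rounds,
improve on QR1 in margin, signal, pulse length and noise tolerance. The second also exceeds
the record contrast (Sec.~\ref{sec:short}).
\item \emph{The valleys.} Depth can grow in proportion to the floor. No valley has contrast
above $1/16$ at any read-out round, and with a $Z$ gate in the round some exceed $0.054$
(Sec.~\ref{sec:valley}).
\item \emph{The asymmetry.} The end margin is an even function of the schedule. In a
solvable family the opening and closing curves are elementary functions
(Sec.~\ref{sec:asym}).
\end{enumerate}
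The proofs are analytic, and each new decimal is an evaluation of a displayed formula.
Section~\ref{sec:claims} collects the hypotheses and the limitations.

\section{The channel, schedules, and valves}\label{sec:model}

\subsection{One round}

A message qubit $M$ meets ancillas $F$ and $L$, each in the state $\tau(p)=(\I+pZ)/2$ with
$0\le p\le1$. With $R_y(\alpha)=e^{-i\alpha Y/2}$, the round applies
\begin{equation}
R_y(\beta)_M\;e^{-i\varphi\,\mathrm{SWAP}_{ML}}\;e^{-i\kappa Z_FY_L/2}\,
\bigl[\,|0\rangle\langle0|_M\otimes R_y(\pi-2\theta)_F
+|1\rangle\langle1|_M\otimes R_y(2\theta)_F\bigr]
\end{equation}
and discards the ancillas. It acts on Bloch vectors as
$\mathbf r\mapsto A(p)\mathbf r+\bc(p)$. We use $R_y$ and $R_z$ for Bloch rotations too, and
abbreviate
\[
s=\sin2\theta,\quad a=-\cos2\theta,\quad \varepsilon=\sin^2\varphi,\quad
u=\cos^2\varphi,\quad g=\sin\varphi\cos\varphi .
\]
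The next formula is known at $p=1$~\cite{K1} and at $p=0$~\cite{K2}.

\begin{lemma}\label{lem:form}
For all angles and all $p$,
\[
A(p)=R_y(\beta)\begin{pmatrix}us&-gsp\cos\kappa&\varepsilon ap^2\sin\kappa\\
gsp\cos\kappa&us&0\\0&0&u\end{pmatrix},\qquad
\bc(p)=R_y(\beta)\begin{pmatrix}0\\-gap^2\sin\kappa\\ \varepsilon p\cos\kappa\end{pmatrix}.
\]
In particular the determinant is nonnegative and nondecreasing on $0\le p\le1$:
\begin{equation}\label{eq:det}
\det A(p)=s^2u^2\,(u+\varepsilon p^2\cos^2\kappa)\le u^2 .
\end{equation}
\end{lemma}

\begin{proof}
After the first gate $F$ enters only through $Z_F$, so tracing it out is a sum over the
eigenvalue $f=\pm1$. The diagonal elements of $R_y(\alpha)\tau(p)R_y(\alpha')^\dagger$ are
$\frac12[\cos\frac{\alpha-\alpha'}2+fp\cos\frac{\alpha+\alpha'}2]$. In branch $f$, an input
$(x,y,z)$ therefore reaches the partial swap in the unnormalised state
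$\rho_f=\frac12(w_f\I+\mathbf r_f\cdot\boldsymbol\sigma)$, where
\[
w_f=\tfrac12(1+fpaz),\qquad \mathbf r_f=\tfrac12(sx,\ sy,\ z+fpa).
\]
The state $\tau_f$ of $L$ has Bloch vector $\mathbf l_f=p(f\sin\kappa,0,\cos\kappa)$. The
partial swap leaves $M$ in $u\rho_f+\varepsilon w_f\tau_f-ig[\tau_f,\rho_f]$, whose Bloch
vector is $u\mathbf r_f+\varepsilon w_f\mathbf l_f+g\,\mathbf l_f\times\mathbf r_f$. Sum
over $f$ and apply $R_y(\beta)$.
\end{proof}

Reference~\cite{K4} defines the circuit without restricting its angles, while
Ref.~\cite{K1} takes $\theta,\varphi\in[0,\pi/2]$, $\kappa\in[0,\pi]$ and
$\beta\in[0,2\pi)$. We call circuits in these ranges \emph{standard}. Replacing $\theta$ by
$\pi-\theta$ reverses $s$ and fixes $a$, which by Lemma~\ref{lem:form} is the same as
starting each round with a $Z$ gate on $M$. We call the resulting circuits \emph{flipped}.

\subsection{Margin, signal, floor, contrast}

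A schedule $\bp=(p_1,\dots,p_n)$ has the pair $A_{\bp}=A(p_n)\cdots A(p_1)$ and
$\bc_{\bp}=\sum_jA(p_n)\cdots A(p_{j+1})\bc(p_j)$. The normalised Choi state $J$ of a pair
$(A,\bc)$ has partial transpose
\begin{equation}\label{eq:H}
H(A,\bc)=\tfrac14\Bigl(\I\otimes\I+\sum_jc_j\,\I\otimes\sigma_j
+\sum_{j,k}A_{jk}\,\sigma_k\otimes\sigma_j\Bigr).
\end{equation}
Write $\lambda$, or $\lambda(\bp)$, for its least eigenvalue. The channel is entanglement
breaking exactly when $\lambda\ge0$~\cite{HSR,Peres,Horodecki}, and it then remains so under
further rounds.

\begin{itemize}
\item A \emph{valve} is a circuit with two schedules of length $n$ such that $q_j\le p_j$
for all $j$, $m=\lambda(\bp)\ge0$ and $\nu=-\lambda(\bq)>0$. Thus heating alone opens it. We
call $m$ its \emph{margin} and $\nu$ its \emph{signal}, and write $k$ for the number of
rounds with $q_j<p_j$. Every thermal switch of Ref.~\cite{K4} has this form.
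\item As in Ref.~\cite{K4}, the \emph{floor} is $F=\nEB(0)$ and the \emph{grid} is
$\{0.05+0.95j/15:0\le j\le15\}$. A \emph{valley} has a nonempty \emph{window} of grid points
with $\nEB(p)<F$. It is a \emph{cliff} if the window contains $1$ and a \emph{true return}
otherwise. Its \emph{depth} is $F$ minus the least index on the grid.
\item For constant schedules of length $n$, let $C_n$ be the smallest of three numbers: the
maximum of $\lambda$ over the window, $-\lambda$ at $p=0.05$, and $-\lambda$ at $p=1$. The
last is omitted for a cliff. The \emph{contrast} of Ref.~\cite{K4} is $C=C_{F-1}$.
\end{itemize}

\section{Pulsed schedules: the exact valve region}\label{sec:region}

\subsection{The optimal trade-off}

\begin{theorem}\label{thm:main}
\emph{(i)} Every valve, at any angles, satisfies
\begin{equation}\label{eq:main}
108\,\nu^2\le(1-4m)^3,\qquad k\ge\frac{m+\nu}4\sqrt{\frac n{\ln(1/2\nu)}} .
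\end{equation}
\emph{(ii)} Let $m_0\ge0$ and $\nu_0>0$ satisfy $108\nu_0^2<(1-4m_0)^3$, and fix
$0\le q<\ph\le1$. There is a constant $K_0$ such that, for all large even $n$, some standard
circuit has a valve with
\[
m>m_0,\qquad \nu>\nu_0,\qquad k\le K_0\sqrt n .
\]
Its closed schedule stays within $K_0/\sqrt n$ of $\ph$, and its heated rounds are at $q$.

\emph{(iii)} If $4m_0<1-2\nu_0-2\sqrt{2\nu_0}$, the same holds with the closed schedule
exactly equal to $\ph$.
\end{theorem}

The boundary meets $m=0$ at $\nu=1/\sqrt{108}$ and meets $m=\nu$ at $1/16$. Hence
\begin{equation}
\sup\nu=\frac1{\sqrt{108}}=0.0962\ldots,\qquad \sup\min(m,\nu)=\frac1{16}.
\end{equation}
For a constant hold, part (iii) approaches $(3-2\sqrt2)/2=0.0857\ldots$ and $1/18$
respectively. One may keep the polarisations used at QR1, $\ph=0.4016$ and $q=0.05$.

\subsection{Heating cannot increase the volume}

Both sides of a valve are controlled by $\det A$, the relative volume of the image of the
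Bloch ball. Let $\nuc A$ denote the sum of the singular values.

\begin{lemma}\label{lem:vol}
Let $(A,\bc)$ be a qubit channel with $\det A\ge0$.

\emph{(a)} $1-4\lambda\ge\nuc A\ge3(\det A)^{1/3}$, and $1-4\lambda=\nuc A$ if $\bc=0$.

\emph{(b)} If $\lambda=-\nu<0$, then $\det A\ge4\nu^2$.
\end{lemma}

Part (a) is a quantitative form of two known necessary conditions for entanglement breaking,
$\nuc A\le1$~\cite{LG,Ruskai} and $|\det A|\le1/27$~\cite{Jevtic}. For $\bc=0$, part (b) is
the Bell-diagonal bound of Milne \emph{et al.}~\cite[Lemma~1]{Milne}. Their concurrence
bound for general states gives only $\det A\ge(2\nu)^4$. We need the square for every $\bc$,
and derive it from a determinant identity that is also contained in their Sec.~3.

\begin{proof}
Rotations of the input and output preserve the spectrum of $H$, so take
$A=\diag(a_1,a_2,a_3)$ with $a_i\ge0$. The eigenvalues of $4H(A,0)$ are
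\begin{equation}\label{eq:bell}
1-\nuc A,\qquad 1+\nuc A-2a_i\quad(i=1,2,3).
\end{equation}
The map $H\mapsto(Y\otimes Y)H^T(Y\otimes Y)$ reverses $\bc$, fixes $A$ and preserves the
spectrum. The least eigenvalue is concave, so that of $H(A,0)$ is at least $\lambda$. The
inequality of arithmetic and geometric means completes (a).

For (b), note that $H(-A,\bc)=(Y\otimes\I)J(Y\otimes\I)\ge0$. Reversing $\bc$ gives
$\frac12\I-H(A,\bc)=H(-A,-\bc)\ge0$. The other three eigenvalues of $H(A,\bc)$ sum to
$1+\nu$, so they have the form $(1-x_i)/2$ with $x_i\ge0$ and $\sum_i x_i=1-2\nu$. Their
product is at least $(1-\sum_i x_i)/8=\nu/4$. Thus $\det H(A,\bc)\le-\nu^2/4$.

Put $t_j=\Tr(4H-\I)^j$. Since $t_1=0$, Newton's identities give
\[
\det4H=1-\tfrac12t_2+\tfrac13t_3+\tfrac18t_2^2-\tfrac14t_4 .
\]
Expand $t_2$, $t_3$, $t_4$ in Pauli products. A term of odd degree in $A$ survives the trace
over the first qubit only if it contains each of $a_1,a_2,a_3$ once. In $t_3$ these terms
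sum to $-24\det A$. In $t_4$ they also contain one $c_j$, and the trace over the second
qubit vanishes. Therefore
\[
\tfrac1{16}\det A=\det H(-A,\bc)-\det H(A,\bc)\ge\tfrac14\nu^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemma~\ref{lem:vol} and the monotonicity in Eq.~\eqref{eq:det} give
\[
4\nu^2\le\det A_{\bq}\le\det A_{\bp}\le\tfrac1{27}(1-4m)^3 .
\]
For the second inequality, compare each round with the round at $\varphi=0$, which does not
depend on $p$. Every unit vector has
$|\langle\psi|e^{-i\varphi\,\mathrm{SWAP}}|\psi\rangle|\ge|\cos\varphi|$, so deleting one
partial swap changes the final Choi state by at most $2\sqrt\varepsilon$ in trace norm.
Changing one polarisation thus changes it by at most $4\sqrt\varepsilon$. Partial
transposition preserves the Frobenius norm, which lies between the operator and trace norms,
so Weyl's inequality gives $m+\nu\le4k\sqrt\varepsilon$. Finally
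$4\nu^2\le u^{2n}\le e^{-2n\varepsilon}$, that is, $\varepsilon\le\ln(1/2\nu)/n$.
\end{proof}

\subsection{Weak coupling}

The proof shows what an optimal valve should do. At one and the same volume, it should
contract the Bloch ball isotropically when closed and be a pure dephasing when open. We
arrange this with two tools from magnetic resonance, averaging about the magic
angle~\cite{LeeGoldburg,HW} and decoupling by half-turns~\cite{ViolaLloyd}. The control is
supplied by the bath polarisation alone.

Take $\kappa=0$ and $0<\varphi<\pi/2$, and put
\[
\tilde A(p)=R_y(\beta)R_z(\omega_p)\diag(s,s,1),\qquad \omega_p=\arctan(p\tan\varphi).
\]
By Lemma~\ref{lem:form},
\begin{equation}\label{eq:k0}
A(p)=R_y(\beta)R_z(\omega_p)\diag(s\gamma_p,s\gamma_p,u),\qquad
\gamma_p=\sqrt{u^2+g^2p^2}\in[u,1].
\end{equation}
Both matrices are contractions, they differ by at most $\varepsilon$ in operator norm, and
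$|\bc(p)|\le\varepsilon$. Telescoping bounds $\|A_{\bp}-\tilde A_{\bp}\|$ and $|\bc_{\bp}|$
by $n\varepsilon$. A change of the pair moves $H$ by at most
$(\nuc{\Delta A}+|\Delta\bc|)/4$ in operator norm, so for every schedule
\begin{equation}\label{eq:ideal}
\bigl|\lambda(\bp)-\tfrac14\bigl(1-\nuc{\tilde A_{\bp}}\bigr)\bigr|\le n\varepsilon .
\end{equation}
Let $P=\diag(1,1,0)$, and let $G_{\mathbf v}\mathbf r=\mathbf v\times\mathbf r$ generate the
rotations about a unit vector $\mathbf v$.

\begin{lemma}\label{lem:avg}
Let $T>0$ and $\xi=v_z^2$. As $\Omega\to\infty$,
\[
\nuc{\exp(\Omega G_{\mathbf v}-TP)}\ \longrightarrow\
S(T,\xi):=e^{-T(1-\xi)}+2e^{-T(1+\xi)/2}.
\]
\end{lemma}

\begin{proof}
The matrix $V(t)=e^{-t\Omega G_{\mathbf v}}e^{t(\Omega G_{\mathbf v}-TP)}$ solves
$V'=-TP(t)V$, where $P(t)=e^{-t\Omega G_{\mathbf v}}Pe^{t\Omega G_{\mathbf v}}$ has period
$t_0=2\pi/\Omega$. Its mean $\bar P$ is symmetric, commutes with rotations about
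$\mathbf v$, has trace $2$, and satisfies $\mathbf v\cdot\bar P\mathbf v=1-\xi$. Its
eigenvalues are therefore $1-\xi$ and, twice, $(1+\xi)/2$. Each full period multiplies $V$
by $\I-t_0T\bar P+O(t_0^2)$, and the incomplete last one by $\I+O(t_0)$. Hence
$V(1)\to e^{-T\bar P}$. The matrix in the statement differs from $V(1)$ by a rotation.
\end{proof}

\subsection{The boundary is reached}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $\xi=\frac13$ in case (ii) and $\xi=0$ in case (iii). In each case the hypothesis says
that $S(T,\xi)<1-4m_0$ at $e^{-T}=2\nu_0$. We can therefore fix a slightly smaller $T>0$
with
\begin{equation}\label{eq:T}
S(T,\xi)<1-4m_0,\qquad 1+2e^{-T}>1+4\nu_0 .
\end{equation}
For constants $b,\delta>0$, take the standard circuit
\[
s=e^{-T/n},\qquad \kappa=0,\qquad \varphi=\delta/\sqrt n,\qquad \beta=\pi+b/n .
\]
Then $n\varepsilon\le\delta^2$ and $d\omega_p/dp=\delta/\sqrt n+O(n^{-3/2})$. The half-turn
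$R_y(\pi)$ reverses rotations about $z$ and commutes with $D=\diag(s,s,1)$. A round at $p$
followed by a round at $p'$ thus gives, uniformly in $p$ and $p'$,
\begin{align}
\tilde A(p')\tilde A(p)&=R_y(b/n)R_z(-\omega_{p'})D\,R_y(b/n)R_z(\omega_p)D\notag\\
&=R_z(\omega_p-\omega_{p'})+\tfrac2n(bG_y-TP)+O(n^{-3/2}).\label{eq:pair}
\end{align}

\emph{Closed schedule.} Set $h=b/\sqrt2$ in case (ii) and $h=0$ in case (iii), so that
$h^2/(b^2+h^2)=\xi$. Run the even rounds at $\ph$. Run the odd rounds at the polarisation
$p_-$ defined by $\omega_{p_-}=\omega_{\ph}-2h/n$. Then $0\le\ph-p_-=O(n^{-1/2})$, and
$p_-=\ph$ in case (iii). Each pair of rounds equals $\I+2\mathcal X/n+O(n^{-3/2})$, where
\[
\mathcal X=bG_y-hG_z-TP .
\]
The product of the $n/2$ pairs tends to $e^{\mathcal X}$. By Lemma~\ref{lem:avg} and
Eq.~\eqref{eq:T}, we can fix $b$ with $\nuc{e^{\mathcal X}}<1-4m_0$.

\emph{Open schedule.} Let $N$ be even, and divide the pairs into $N$ consecutive runs whose
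lengths differ by at most one. In the last
$\ell=\lceil\pi/(\omega_{p_-}-\omega_q)\rceil=O(\sqrt n)$ pairs of each run, heat the even
round to $q$. By Eq.~\eqref{eq:pair}, each heated pair is
$R_z(\omega_{p_-}-\omega_q)+O(1/n)$, so $\ell$ of them multiply to $R_z(\pi)+O(n^{-1/2})$.
As $n\to\infty$ the whole product tends to
\[
\bigl(R_z(\pi)e^{\mathcal X/N}\bigr)^N=\bigl(e^{\mathcal X'/N}e^{\mathcal X/N}\bigr)^{N/2},
\qquad \mathcal X'=-bG_y-hG_z-TP .
\]
As $N\to\infty$, the Lie product formula gives the limit $e^{-hG_z-TP}$, with singular
values $1,e^{-T},e^{-T}$. By Eq.~\eqref{eq:T}, we can fix $N$ so that the nuclear norm
exceeds $1+4\nu_0$.

Neither limit matrix depends on $\delta$. Fix $\delta$ so small that an error $\delta^2$ in
$\lambda$ preserves both strict inequalities. For all large even $n$,
Eq.~\eqref{eq:ideal} then gives $m>m_0$ and $\nu>\nu_0$, with $k=N\ell=O(\sqrt n)$.
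\end{proof}

\begin{remark}
The search of Ref.~\cite{K4} used $\beta\le\pi/2$, and the trade-off is sharp there too.
For
\begin{equation}\label{eq:slow}
s=e^{-T/n},\qquad \kappa=0,\qquad \varphi=w/n,\qquad \beta=b/n
\end{equation}
we have $n\varepsilon\to0$ and $\tilde A(p)=\I+(bG_y+wpG_z-TP)/n+O(n^{-2})$. In each of $N$
equal runs, use $p=1$ for the last $\lfloor n\chi/w\rfloor$ rounds and $p=0$ before them.
Letting $n\to\infty$ and then $w\to\infty$ gives $(R_z(\chi)e^{(bG_y-TP)/N})^N$. For even
$N\to\infty$ this tends to $e^{\mathcal X}$ if $\chi=2\pi-h/N$, and to $e^{-TP}$ for the
hotter schedule $\chi=\pi$.
\end{remark}

\section{Short valves and their noise tolerance}\label{sec:short}

The construction above needs many rounds, but a few rounds suffice to improve on QR1.
Suppose that $A$ acts as $a_0\ge0$ on an axis and as a block $B$ with $\det B\ge0$ on the
orthogonal plane, and that $\bc$ lies along the axis. Then
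\begin{equation}\label{eq:block}
4\lambda=1-a_0-\sqrt{\nuc B^2+|\bc|^2},\qquad \nuc B^2=(\Tr B)^2+(B_{12}-B_{21})^2 .
\end{equation}
To see this, rotate the axis to $z$ and $B$ to $\diag(b_1,b_2)$ with $b_i\ge0$. Then $4H$
splits over the eigenspaces of $Z\otimes Z$, with eigenvalues
$1-a_0\pm\sqrt{(b_1+b_2)^2+|\bc|^2}$ and $1+a_0\pm\sqrt{(b_1-b_2)^2+|\bc|^2}$. The second
identity is $\nuc B^2=\Tr B^TB+2\det B$.

As in Ref.~\cite{K4}, depolarising noise $\eta$ multiplies the pair of each round by
$1-\eta$. The thresholds reported there are $6.5\times10^{-6}$ for the eight-round pulse and
$1.55\times10^{-4}$ for the $53$-round pulse.

\subsection{Two rounds}

\begin{proposition}\label{prop:two}
Take the standard circuit with $s^4=0.03215$, $\varepsilon=\frac16$, $\kappa=0$ and
$\beta=\pi$. The schedules $(1,1)$ and $(0,1)$ form a valve with $m>1.35\times10^{-3}$ and
$\nu>3.53\times10^{-3}$. They remain a valve for all $\eta\le6\times10^{-3}$.
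\end{proposition}

\begin{proof}
Put $x=1-\eta$. By Eq.~\eqref{eq:k0}, Eq.~\eqref{eq:block} applies about $z$ with
$a_0=x^2u^2$, $\nuc B=2x^2s^2\gamma_{p_1}\gamma_{p_2}$ and
$|\bc|=x\varepsilon|p_2-xup_1|$. Since $\gamma_0=u$ and $\gamma_1=\sqrt u$,
\begin{align*}
144\,\lambda(1,1)&=36-25x^2-\sqrt{115.74\,x^4+x^2(6-5x)^2},\\
144\,\lambda(0,1)&=36-25x^2-\sqrt{96.45\,x^4+36x^2}.
\end{align*}
At $x=1$ these are $11-\sqrt{116.74}>0.195$ and $11-\sqrt{132.45}<-0.5086$. For
$0.994\le x\le1$, the first exceeds $11-\sqrt{117}>0$ and the second is below
$36-36.5x^2<0$.
\end{proof}

The half-turn makes the displacements of two cold rounds nearly cancel. Heating the first
round removes the cancellation.

\subsection{Four rounds, and a valley above the record}

\begin{proposition}\label{prop:four}
Take the flipped circuit with $\theta=5\pi/8$, $\kappa=\pi/2$, $\tan^2\varphi=0.086$ and
$(\cos\beta,\sin\beta)=(\frac45,\frac35)$. It is a cliff with floor $5$ and contrast
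$C>3.37\times10^{-3}$. Held at $p=1$ and read after $F-1=4$ rounds, it has margin
$m>3.42\times10^{-3}$. Heating round $3$ to $0.05$ gives $\nu>4.89\times10^{-3}$. Heating
rounds $1$ and $3$ to $0.05$ gives $\nu>1.10\times10^{-2}$, and this valve works for all
$\eta\le10^{-2}$.
\end{proposition}

\begin{proof}
Here $a=-s=1/\sqrt2$. Put $\Lambda=1/u=1.086$. By Lemma~\ref{lem:form},
$\Lambda\bc(p)=-\sqrt{0.043}\,p^2\mathbf e_y$, while $\Lambda A(p)$ acts as $-a$ on the $y$
axis and as
\[
B(p)=\begin{pmatrix}-0.8a&0.6+0.8t\\0.6a&0.8-0.6t\end{pmatrix},\qquad t=0.086\,ap^2,
\]
on the $xz$ plane. Let $B=B(p_4)\cdots B(p_1)$, which has determinant $a^4=\frac14$, and let
$V=\sum_j(-a)^{4-j}\Lambda^{j-1}p_j^2$. Equation~\eqref{eq:block} gives
\begin{equation}\label{eq:four}
4\lambda=1-\frac Q{\Lambda^4},\qquad
Q=\tfrac14+\sqrt{(\Tr B)^2+(B_{12}-B_{21})^2+0.043\,V^2}.
\end{equation}
Table~\ref{tab:four} evaluates this formula. Its first row shows $F>4$. It also gives
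$\nuc{A(0)^5}\le\nuc{A(0)^4}/\Lambda<1.014/1.086$, so $F=5$. The third row puts $p=1$ in the
window. The second row then fixes the contrast, and the last two give the signals.

Noise only replaces $\Lambda$ by $1.086/(1-\eta)<1.097$, in $V$ and in
Eq.~\eqref{eq:four}. For the hold, $0<V=(\Lambda-a)(\Lambda^2+a^2)<0.67$, so
$Q<1.373<\Lambda^4$. For the last row $V$ increases with $\Lambda$, so
$Q>1.452>1.097^4$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lccccr}
\toprule
schedule&$\Tr B$&$B_{12}-B_{21}$&$V$&$Q$&$10^3\lambda$\\
\midrule
$(0,0,0,0)$&$1.15830$&$0.06049$&$0$&$1.40988$&$-3.398$\\
$(q,q,q,q)$&$1.15818$&$0.06051$&$0.00159$&$1.40976$&$-3.376$\\
$(1,1,1,1)$&$1.11222$&$0.06451$&$0.63631$&$1.37188$&$+3.432$\\
$(1,1,q,1)$&$1.12269$&$0.10773$&$1.46819$&$1.41821$&$-4.896$\\
$(q,1,q,1)$&$1.13320$&$0.13941$&$1.82086$&$1.45256$&$-11.069$\\
\bottomrule
\end{tabular}
\caption{Rounded values of Eq.~\eqref{eq:four}, with $q=0.05$ and $\Lambda^4=1.390975$.}
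\label{tab:four}
\end{table}

The strongest valley of Ref.~\cite{K4} is also a cliff, with $C=3.0646\times10^{-3}$ at
floor $74$. Under the same definition, ours has ten per cent more contrast and twenty times
the contrast per collision. Its best signal also exceeds the $8.59\times10^{-3}$ obtained
there with coherent ancillas.

\section{Thermal valleys: depth and the read-out round}\label{sec:valley}

The certified examples of Refs.~\cite{K2,K4} dip by $3$ at floor $109$ and by $5$ at floor
$352$.

\begin{theorem}\label{thm:valley}
\emph{(i)} Every valley has $C_n\le1/16$ for every $n$.

\emph{(ii)} There are standard true returns with $\beta<\pi/2$ and $F\to\infty$ such that
\[
\frac{\mathrm{depth}}F\ \longrightarrow\ 1-\frac{3\ln3}{4\ln(1+\sqrt2)}=0.0651\ldots,
\]
and each has $C_n>8.5\times10^{-3}$ for some $n$.

\emph{(iii)} For every integer $R\ge1$ there is a flipped cliff with $F>R\,\nEB(1)$ and with
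$C_n>0.054$ for some $n$.
\end{theorem}

\begin{proof}
(i) If $C_n>0$, the constant schedules at the best window point and at $0.05$ form a valve
with $m,\nu\ge C_n$. Apply Theorem~\ref{thm:main}(i).

(ii) Use the circuit~\eqref{eq:slow} with $s=e^{-1/n}$ and $w=b/(0.43\sqrt2)$; note that
$0.43$ is a grid point. The axis of $bG_y+wpG_z$ has $\xi(p)=p^2/(p^2+0.3698)$. Read after
$\lfloor Tn\rfloor$ rounds. By Eq.~\eqref{eq:ideal} and Lemma~\ref{lem:avg},
$1-4\lambda\to S(T,\xi(p))$ as $n\to\infty$ and then $b\to\infty$. Since $S$ strictly
decreases in $T$, we can choose a sequence of pairs $(b,n)$ along which $\nEB(p)/n$ tends to
the root $T_p$ of $S(T,\xi(p))=1$, at $p=0$ and at all grid points.

At $p=0$ the root is $T_0=2\ln(1+\sqrt2)$. Always $S\ge3e^{-2T/3}$, with equality at
$\xi=\frac13$, so the smallest root is $T_{0.43}=\frac32\ln3$. This gives the depth. Since
$S(T_0,\xi(1))>1.05$, we have $T_1>T_0$, and the valley returns. At $T=1.7$ the values of
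$S$ for $p=0.05$, $0.43$ and $1$ are $1.0347$, $0.9659$ and $1.0916$, which gives the
contrast.

(iii) For $d,w,\delta>0$ and even $n$, take
\begin{equation}\label{eq:flip}
s=-e^{-2d/n},\qquad\kappa=0,\qquad\varphi=\frac\delta{\sqrt n},\qquad
\beta=\pi-\alpha,\qquad\alpha=\frac{2w}{\delta\sqrt n}.
\end{equation}
With $D=\diag(|s|,|s|,1)$ we have
$\tilde A(p)=R_y(-\alpha)\diag(1,-1,-1)R_z(\omega_p)D$. Using $[G_y,G_z]=G_x$ and
$\alpha\omega_p=2wp/n+O(n^{-2})$,
\[
\tilde A(p)^2=R_y(-\alpha)R_z(-\omega_p)D\,R_y(\alpha)R_z(\omega_p)D
=\I+\tfrac2n(wpG_x-2dP)+O(n^{-3/2}).
\]
In the limit, $n$ rounds therefore act as $e^{-2d}$ on the $x$ axis and as
$e^{-d}\exp(dZ_0+wpG_0)$ on the $yz$ plane, where
\[
Z_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad G_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
A matrix $x_0\I+x_1G_0+yZ_0$ of determinant one has $x_0^2+x_1^2=1+y^2$, and so has nuclear
norm $2\sqrt{1+y^2}$. Up to an error $\delta^2+o(1)$,
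\begin{equation}\label{eq:y}
\lambda=\tfrac14\Bigl(1-e^{-2d}-2e^{-d}\sqrt{1+y^2}\Bigr).
\end{equation}
Since $(dZ_0+wpG_0)^2=\mu^2\I$ with $\mu^2=d^2-w^2p^2$, a constant schedule has
$y=d\sinh\mu/\mu$.

Choose $d=\ln3$ and $w^2=d^2+\pi^2$. At $p=1$ we get $y=0$ and $\lambda=1/18$. At $p=0.05$
we get $\mu^2>1.179$, hence $y>d(1+\mu^2/6+\mu^4/120)>1.327$ and $\lambda<-0.0547$. At
$p=0$, $Rn$ rounds give $\lambda=-e^{-2Rd}/2$ up to $R\delta^2+o(1)$. For small $\delta$ and
large $n$, it follows that $\nEB(1)\le n$, $F>Rn$ and $C_n>0.054$.
\end{proof}

\begin{remark}
Reading at round $F-1$ itself suppresses the hot signal. Let $\nu$ be the signal at $p=0$ at
that round. The least singular value of $A(0)$ is $u|s|$ and $\nuc{A(0)^F}\le1$, so
$1+4\nu\le1/(u|s|)$. Lemma~\ref{lem:vol}(b) gives $2\nu\le(u|s|)^{F-1}$. Hence
$2\nu(1+4\nu)^{F-1}\le1$, and $\nu=O(\ln F/F)$ however deep the valley is.
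\end{remark}

\section{Why opening starts linearly and closing quadratically}\label{sec:asym}

Reference~\cite{K4} observes that the effects of hot rounds in a cold hold roughly add up,
whereas cold rounds in a hot hold do little until there are many of them.

\subsection{Parity}

\begin{proposition}\label{prop:parity}
Extend the model to $-1\le p\le1$. Every circuit satisfies $\lambda(-\bp)=\lambda(\bp)$. If
$us\ne0$, then for each $n$ there is a symmetric matrix $K$ with
\[
\lambda(\bp)=\lambda(\mathbf 0)+\sum_{i,j}K_{ij}p_ip_j+O(|\bp|^4).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:form} gives $A(-p)=R_y(\pi)A(p)R_y(\pi)$ and $\bc(-p)=R_y(\pi)\bc(p)$. The
composites of $\bp$ and $-\bp$ thus differ by unitaries at the input and output. If
$us\ne0$, Eq.~\eqref{eq:bell} shows that the least eigenvalue is simple at
$\bp=\mathbf 0$. It is therefore analytic there, and its odd terms vanish.
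\end{proof}

Take the hot polarisation to be $0$ and the cold one to be $p$. To order $p^2$, a pulse on a
set $\mathcal B$ of rounds changes $\lambda$ by
\begin{equation}
\text{closing: }\ p^2\!\sum_{i,j\in\mathcal B}K_{ij},\qquad
\text{opening: }\ p^2\!\sum_{i,j\in\mathcal B}K_{ij}
-2p^2\sum_{i\in\mathcal B}\sum_{j=1}^nK_{ij}.
\end{equation}
A closing pulse of $k$ rounds acts through its own $k^2$ terms only. An opening pulse has a
further $kn$ terms, and these are additive over the heated rounds.

\subsection{The response curves in closed form}

The family~\eqref{eq:flip} needs no expansion in $p$. Let the hot and cold polarisations be
$0$ and $1$, and let a centred pulse occupy a fraction $f=1-\bar f$ of the pairs of rounds.
Take $n\to\infty$ and then $\delta\to0$. Put $\mathcal L=dZ_0+wG_0$ and $\mu^2=d^2-w^2$.
Apart from the factor $e^{-d}$, the $yz$ blocks for closing and opening are
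\[
e^{\bar fdZ_0/2}\,e^{f\mathcal L}\,e^{\bar fdZ_0/2}\qquad\text{and}\qquad
e^{\bar f\mathcal L/2}\,e^{fdZ_0}\,e^{\bar f\mathcal L/2}.
\]
The matrix $G_0$ anticommutes with $Z_0$, and $Z_0-d\mathcal L/\mu^2$ anticommutes with
$\mathcal L$. Multiplying out, both blocks lie in the span of $\I$, $G_0$ and $Z_0$, so
Eq.~\eqref{eq:y} holds with
\begin{align*}
y_{\rm close}&=\cosh(f\mu)\sinh(\bar fd)+\frac d\mu\sinh(f\mu)\cosh(\bar fd),\\
y_{\rm open}&=\frac d\mu\cosh(fd)\sinh(\bar f\mu)
+\sinh(fd)\Bigl[1+\frac{d^2}{\mu^2}\bigl(\cosh(\bar f\mu)-1\bigr)\Bigr].
\end{align*}
The case $\mu=0$ follows by continuity. Differentiation in $f$ gives
\begin{equation}
y'_{\rm close}=-w^2\,\frac{\sinh(f\mu)}\mu\,\sinh(\bar fd),\qquad
y'_{\rm open}=w^2d\,\cosh(fd)\,\frac{\cosh(\bar f\mu)-1}{\mu^2}.
\end{equation}
For $0<w^2<d^2+\pi^2$, both curves run strictly monotonically between the positive values
$d\sinh\mu/\mu$ and $\sinh d$. Each mode therefore has at most one switching threshold. The
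opening response of $\lambda$ has nonzero slope at $f=0$. The closing response has none,
because $y_{\rm close}=(1-\frac12w^2f^2)\sinh d+O(f^3)$.

\section{What is proved, and what is not}\label{sec:claims}

\paragraph{For all angles.} The inequalities~\eqref{eq:main}, the bound $C_n\le1/16$ and the
parity law.

\paragraph{With standard circuits.} Sharpness of the trade-off and of the order $\sqrt n$,
the constant-hold valves of Theorem~\ref{thm:main}(iii), the two-round valve, and the true
returns of Theorem~\ref{thm:valley}(ii).

\paragraph{With flipped circuits.} The four-round valve and its contrast,
Theorem~\ref{thm:valley}(iii), and the closed-form response curves. These use
$\theta>\pi/2$, outside the range of Ref.~\cite{K1} and far from the values sampled in
Ref.~\cite{K4}.

\paragraph{Not claimed.} Theorem~\ref{thm:main} optimises over all heating patterns and
read-out rounds, and does not require a valley. We do not determine the optimum for one
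contiguous pulse read at round $F-1$, nor prove that the constant-hold region is sharp. The
asymptotic constructions come without an explicit number of rounds. The conjecture of
Ref.~\cite{K4} that $C_{F-1}$ is at most a few times $10^{-3}$ remains open:
Proposition~\ref{prop:four} is compatible with it, and Theorem~\ref{thm:valley} reaches
larger values at other read-out rounds. Section~\ref{sec:asym} accounts for the shapes of
the two responses, but does not compute the pulse lengths at QR1.

\section{Discussion and outlook}

Heating an ancilla of this loop can only shrink the volume of the image of the Bloch ball. A
valve works by changing the shape or the position of that image. The best it can do is to
turn a sphere into a dephasing ellipsoid of the same volume, and the loop can do so to any
accuracy while heating a vanishing fraction of its rounds. The trade-off uses only
Lemma~\ref{lem:vol} and the monotone determinant. It therefore bounds every qubit collision
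model whose round has a nonnegative determinant that does not increase under heating.

For an experiment, the short valves reduce the requirement of Ref.~\cite{K4}, about $88$
rounds at an error of $10^{-4}$ each, to two or four rounds at an error of several times
$10^{-3}$. The tomography of Ref.~\cite{K3} applies to them, although reset errors and shot
counts would need their own analysis. On the theoretical side, the best two-sided margin
with a constant hold lies between $1/18$ and $1/16$, and its exact value is open.

\end{document}
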